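\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\No}{\mathcal{N}^{\mathrm{o}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\Lambda}

\title{A Short Proof of Almost Regular Closedness\\ for Pairs of Affine Maps on $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\N$ be the connectedness locus for pairs of affine contractions of the plane with a common diagonal linear part. Rosler proved that an off-diagonal point of $\N$ is either a limit of interior points, or is isolated and algebraic. We give a short, self-contained proof. It rests on an explicit supply of interior points: truncate a power series with coefficients $0,\pm1$, append the coefficient $\frac12$, and take two roots in $(-1,1)$ of different absolute values.
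\end{abstract}

\tableofcontents

\section{Introduction}

Let $T$ be a linear contraction of $\R^2$ and let $b\in\R^2$. The {\it attractor} of the iterated function system $\{Tz,\,Tz+b\}$ is the compact set
\begin{equation}\label{eq:attractor}
\A=\Big\{\sum_{k=0}^\infty a_kT^kb:\ a_k\in\{0,1\}\Big\}=T\A\cup(b+T\A).
\end{equation}
When $T$ runs through a family, the parameters with connected $\A$ form the {\it connectedness locus} of the family. Such loci are described by the zeros of the power series in
$$
\B=\Big\{1+\sum_{k=1}^\infty a_kx^k:\ a_k\in\{-1,0,1\}\Big\}.
$$
We are concerned with $T=\operatorname{diag}(\gamma,\lambda)$ and $b=(1,1)$. For $\gamma\ne\lambda$, the attractor is connected exactly when $(\gamma,\lambda)$ belongs to
$$
\N=\{(\gamma,\lambda)\in(-1,1)^2:\ f(\gamma)=f(\lambda)=0\text{ for some }f\in\B\},
$$
see \cite[Proposition~2.4]{SS06}. We take this formula as the definition of $\N$, and write $\No$ for its interior.

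The corresponding locus for complex similarities is the set $\M$ of zeros of members of $\B$ in the unit disk. Bandt \cite{Ban02} conjectured that its non-real points are limits of interior points, and Calegari, Koch and Walker \cite{CKW17} proved this by their method of traps. Espigul\'e \cite{Esp26} recently extended their theorem to any number of equally spaced collinear digits. Also for non-real parameters, Kewarth \cite{Kew26} used chords of paths to find interior points in the difference set of a connected attractor.

For $\N$, the first interior points outside the ``trivial part'' $\{|\gamma\lambda|\ge\frac12\}$ were found by Shmerkin and Solomyak \cite{SS06}. Solomyak \cite{Sol15} proposed the analog of Bandt's conjecture, and Rosler \cite{Ros24} proved it up to isolated points. Rosler's proof, the only one we know of, develops traps for affine maps and computes the convex hull of $\A$. It then reaches a trap by a fixed-point argument in the parameter plane. That step needs an extra hypothesis (``property U''), which is later removed by induction on the order of a zero. Multiple zeros are controlled by numerical bounds from \cite{SS06,Sol15}.

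Our proof keeps the principle behind traps but needs none of these steps. One winding number gives an explicit open parallelogram of translation vectors that force connectedness. Its center is $(\frac12,\frac12)$ for every parameter, and the intermediate value theorem suffices to reach it. Apart from textbook facts, everything we use is proved below.

The results are stated in Section~\ref{sec:results}, and notation is fixed in Section~\ref{sec:notation}. Section~\ref{sec:traps} contains two geometric lemmas, which Section~\ref{sec:N} turns into interior points. The proof of Rosler's theorem is completed in Section~\ref{sec:closedness}. Section~\ref{sec:questions} says what remains open, and Section~\ref{sec:additional} proves one standard lemma.

\section{Summary of the Results}\label{sec:results}

The main new step is the following description of a family of interior points.

\begin{theorem}[A fractional last coefficient]\label{thm:interior}
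Let $P\in\B$ be a polynomial of degree less than $n$, and let $c$ be real with $0<|c|<1$. If $\gamma,\lambda\in(-1,1)$ are roots of $P(x)+cx^n$ and $|\gamma|\ne|\lambda|$, then $(\gamma,\lambda)\in\No$.
\end{theorem}

Every $f\in\B$ is a limit of such polynomials, so these points accumulate at pairs of zeros where $f$ changes sign. As in \cite{Ros24}, we give a name to the points that might be missed.

\begin{definition}
An {\it outlier} is a point $(\gamma,\lambda)\in\N\setminus\overline{\No}$ with $\gamma\ne\lambda$.
\end{definition}

At an outlier, $f$ turns out to solve a minimization problem with a unique, explicit solution (Lemma~\ref{lem:tail}). This gives both parts of Rosler's theorem.

\begin{theorem}[Rosler]\label{thm:main}
Every outlier has algebraic coordinates and is an isolated point of $\N$.
\end{theorem}

\section{Notation and Preliminaries}\label{sec:notation}

\subsection{Power Series}

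For $f\in\B$ and $n\ge1$, let $[f]_n$ be the sum of the terms of $f$ of degree less than $n$. If $f,g\in\B$ and $[f]_n=[g]_n$, then
\begin{equation}\label{eq:close}
|f(x)-g(x)|\le\frac{2|x|^n}{1-|x|}\qquad(|x|<1).
\end{equation}
Every sequence in $\B$ has a subsequence along which each coefficient is eventually constant. By \eqref{eq:close}, this subsequence converges locally uniformly to a member of $\B$. In particular $\N$ is closed in $(-1,1)^2$. It is also invariant under exchanging the coordinates and, since $f(-x)\in\B$, under $(\gamma,\lambda)\mapsto(-\gamma,-\lambda)$.

\subsection{The Gap of the Attractor}

From now on $T=\operatorname{diag}(\gamma,\lambda)$ and $b=(1,1)$, and $\R^2$ carries the maximum norm. Thus $\|T\|=\max\{|\gamma|,|\lambda|\}<1$. The difference set $\A-\A$ consists of the vectors $g(T)b=(g(\gamma),g(\lambda))$, where $g$ is any power series with coefficients in $\{-1,0,1\}$. Hence the gap between the two halves of $\A$ is
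\begin{equation}\label{eq:gap}
\delta:=\operatorname{dist}(T\A,\,b+T\A)=\min_{f\in\B}\|f(T)b\|,
\end{equation}
and $(\gamma,\lambda)\in\N$ if and only if $\delta=0$.

The following known facts dispose of the degenerate cases. Their short proofs are in Section~\ref{sec:additional}.

\begin{lemma}\label{lem:trivial}
Let $\gamma,\lambda\in(-1,1)$ be distinct zeros of $f\in\B$. If $\gamma=-\lambda$, or if both zeros are multiple, then $(\gamma,\lambda)\in\overline{\No}$.
\end{lemma}

\section{Traps from a Single Path}\label{sec:traps}

We will join $0$ to $b$ by a path that stays near $\A$, and show that the chords of this path fill a parallelogram.

\subsection{Short Hops}

The path comes from the short hop lemma of \cite[Lemma~5.2.2]{CKW17}, with squares in place of disks.

\begin{lemma}\label{lem:hop}
If $\delta>0$ and $Q=[-\delta,0]\times[0,\delta]$, then $\A+Q$ contains a path from $0$ to $b$.
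\end{lemma}

\begin{proof}
Call a set {\it $r$-chained} if any two of its points are joined by a finite sequence in the set with steps of length at most $r$. If $\A$ is $r$-chained, then both halves in \eqref{eq:attractor} are $\|T\|r$-chained. One step of length $\delta$ leads from one half to the other, so $\A$ is $\max\{\|T\|r,\delta\}$-chained. Starting from $r=\operatorname{diam}\A$ and repeating this finitely many times, we see that $\A$ is $\delta$-chained.

Take such a chain $0=z_0,\dots,z_m=b$ in $\A$. Each square $z_i+Q$ contains $z_i$, and consecutive squares meet. Their union contains the required path.
\end{proof}

\subsection{Chords of a Path}

For $0<\rho<1$, define a closed convex cone and an open parallelogram by
\begin{align*}
C_\rho&=\{(x,y):\ y\ge0,\ \ x\le\rho y\},\\
R_\rho&=\{(x,y):\ 0<y<1,\ \ 0<x-\rho y<1-\rho\}.
\end{align*}
The vertices of $R_\rho$ are $0$, $v=(\rho,1)$, $b$ and $b-v$; see Figure~\ref{fig:chords}. The next lemma is a relative of the classical chord theorem for plane continua \cite{Hop37}.

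\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.3]
\fill[gray!20] (-0.9,0)--(0,0)--(0.4,1)--(1,1)--(1.24,1.6)--(-0.9,1.6)--cycle;
\draw (0,0)--(0.4,1)--(1,1)--(0.6,0)--cycle;
\draw[very thick] (0,0)--(-0.25,0.35)--(0.05,0.6)--(-0.1,1)--(0.3,1.35)--(0.55,1.15)--(0.85,1.35)--(1,1);
\draw[very thick,dashed] (1,1)--(1.25,0.65)--(0.95,0.4)--(1.1,0)--(0.7,-0.35)--(0.45,-0.15)--(0.15,-0.35)--(0,0);
\fill (0,0) circle (0.02) node[below left] {$0$};
\fill (1,1) circle (0.02) node[right] {$b$};
\fill (0.4,1) circle (0.02) node[left] {$v$};
\node at (0.5,0.5) {$R_\rho$};
\node at (-0.17,0.75) {$\alpha$};
\node at (1.3,0.25) {$b-\alpha$};
\node at (-0.35,1.45) {$C_\rho\cup(b+C_\rho)$};
\end{tikzpicture}
\caption{A path in the shaded region and its reflection together surround $R_\rho$.}
\label{fig:chords}
\end{figure}

\begin{lemma}\label{lem:chord}
Let $\alpha:[0,1]\to C_\rho\cup(b+C_\rho)$ be a path from $0$ to $b$. Then every $w\in R_\rho$ equals $\alpha(s)-\alpha(t)$ for some $s,t$.
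\end{lemma}

\begin{proof}
Both $C_\rho$ and $b+C_\rho$ are convex, contain $v$ and miss $R_\rho$. Their union is therefore star-shaped about $v$, so $\alpha$ is homotopic outside $R_\rho$, with fixed endpoints, to the broken line $0\to v\to b$. The reflection $z\mapsto b-z$ preserves $R_\rho$, so $b-\alpha$ is likewise homotopic to the broken line $b\to b-v\to0$. Hence the loop formed by $\alpha$ followed by $b-\alpha$ winds once around $w$.

Now consider $F(s,t)=\alpha(s)-\alpha(t)$ on the triangle $0\le t\le s\le1$. On the three sides,
$$
F(s,0)=\alpha(s),\qquad F(1,t)=b-\alpha(t),\qquad F(s,s)=0 .
$$
So our loop is contractible in the image of $F$, and this image must contain $w$.
\end{proof}

\section{Applying the Trap to $\N$}\label{sec:N}

\begin{proposition}\label{prop:trap}
Let $0<|\gamma|<\lambda<1$ and $\rho=|\gamma|/\lambda$. Let $P\in\B$ be a polynomial of degree less than $n$, and put
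$$
w=T^{-n}P(T)b=\Big(\frac{P(\gamma)}{\gamma^n},\frac{P(\lambda)}{\lambda^n}\Big).
$$
If $w$ or $-w$ lies in $R_\rho$, then $(\gamma,\lambda)\in\N$.
\end{proposition}

\begin{proof}
Suppose that $\delta>0$, and let $Q=[-\delta,0]\times[0,\delta]$. The cone $C_\rho$ contains $Q$. It also contains $T^kb=(\gamma^k,\lambda^k)$ for every $k\ge1$, because $\gamma^k\le\rho^k\lambda^k\le\rho\lambda^k$. Since $C_\rho$ is closed and stable under addition, \eqref{eq:attractor} gives
$$
\A+Q\subseteq C_\rho\cup(b+C_\rho).
$$
By Lemmas~\ref{lem:hop} and~\ref{lem:chord}, $w$ is a difference of two points of $\A+Q$. As $Q-Q=[-\delta,\delta]^2$, there is a power series $g$ with coefficients in $\{-1,0,1\}$ such that $\|w-g(T)b\|\le\delta$. The series $f(x)=P(x)-x^ng(x)$ belongs to $\B$, so \eqref{eq:gap} yields
$$
\delta\le\|f(T)b\|=\big\|T^n\big(w-g(T)b\big)\big\|\le\lambda^n\delta<\delta .
$$
This contradiction shows that $\delta=0$.
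\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interior}]
Neither root is $0$, since $P(0)=1$. Exchange the roots if necessary so that $|\gamma|<|\lambda|$. If $\lambda<0$, replace $\gamma,\lambda,P(x),c$ by $-\gamma,-\lambda,P(-x),(-1)^nc$. We may thus assume $0<|\gamma|<\lambda$.

Now $w=-cb$ and $|c|\,b\in R_\rho$, so the hypotheses of Proposition~\ref{prop:trap} hold. For fixed $P$ and $n$, they are strict inequalities between continuous functions of $(\gamma,\lambda)$. They therefore hold on a neighborhood of $(\gamma,\lambda)$, and this neighborhood lies in $\N$.
\end{proof}

\begin{remark}
Deriving $\delta\le\|T\|^n\delta$ from a forced intersection is the idea of the traps in \cite[Section~7]{CKW17}. There, and in \cite{Ros24}, suitable vectors $w$ come from a gap in a supporting line of the attractor. Here that line is the diagonal, which meets $\A$ only at $0$ and $b$. Thickening $\A$ on one side of this line keeps the path out of $R_\rho$ whatever the size of $\delta$. This is why no separate stability argument is needed.
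\end{remark}

\section{From Interior Points to Regular Closedness}\label{sec:closedness}

\subsection{Sign-Change Zeros}

\begin{lemma}\label{lem:sign}
Let $I,J\subset(-1,1)$ be intervals such that $I\times J$ misses the lines $y=\pm x$. If some $g\in\B$ takes both positive and negative values on $I$, and also on $J$, then $I\times J$ meets $\No$.
\end{lemma}

\begin{proof}
The polynomials $[g]_n(x)+\frac12x^n$ converge to $g$ pointwise on $(-1,1)$. For large $n$ they take both signs on each interval, and so have a root in each. Apply Theorem~\ref{thm:interior}.
\end{proof}

\subsection{Outlier Points}

The idea of testing a zero without sign change by altering far coefficients comes from \cite[Section~1]{Sol15} and \cite[Section~6]{Ros24}, and formula \eqref{eq:tail} below is Rosler's description of the tail. We apply the idea to all series near $f$ at once, which gives uniqueness as well.

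\begin{lemma}\label{lem:tail}
Let $(\gamma,\lambda)$ be an outlier, and let $f\in\B$ vanish at $\gamma$ and $\lambda$. There are $n\ge1$ and $\sigma,\varepsilon\in\{-1,1\}$ such that
\begin{equation}\label{eq:tail}
f(x)=[f]_n(x)-\sigma\sum_{k=n}^\infty(\varepsilon x)^k .
\end{equation}
Moreover, $(\gamma,\lambda)$ has a neighborhood $V$ with the following property: if $g\in\B$ satisfies $[g]_n=[f]_n$ and vanishes at both coordinates of a point of $V$, then $g=f$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trivial}, $|\gamma|\ne|\lambda|$ and one of the two zeros is simple. By symmetry, let it be $\gamma$. Choose open intervals $I\ni\gamma$ and $J\ni\lambda$ in $(-1,1)\setminus\{0\}$ such that $V=I\times J$ misses $\No$ and the lines $y=\pm x$. Since $\gamma$ is simple and $f\not\equiv0$, there are $x_1,x_2\in I$, $y_0\in J$ and $\sigma\in\{-1,1\}$ with
$$
f(x_1)<0,\qquad f(x_2)>0,\qquad \sigma f(y_0)>0 .
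$$
By \eqref{eq:close}, we can fix $n$ so large that these three inequalities hold for every member of
$$
\U=\{g\in\B:\ [g]_n=[f]_n\}.
$$
By Lemma~\ref{lem:sign}, no member of $\U$ takes both signs on $J$. That is,
$$
\sigma g(y)\ge0\qquad\text{for all }g\in\U\text{ and }y\in J .
$$

So if $g\in\U$ vanishes at some $y\in J$, then it minimizes $h\mapsto\sigma h(y)$ over $\U$. The coefficients of index $k\ge n$ range freely over $\{-1,0,1\}$, so the minimizer is unique: its $k$-th coefficient is $-\sigma\varepsilon^k$, where $\varepsilon$ is the common sign of the points of $J$. Thus any member of $\U$ with a zero in $J$ equals the right-hand side of \eqref{eq:tail}. Since $f$ is such a member, both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\gamma,\lambda)$ be an outlier. If $f\in\B$ vanishes at $\gamma$ and $\lambda$, then by \eqref{eq:tail} the function $(1-\varepsilon x)f(x)$ is an integer polynomial with constant term $1$. Hence $\gamma$ and $\lambda$ are algebraic.

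Suppose that points $(\gamma_j,\lambda_j)\in\N$, all different from $(\gamma,\lambda)$, converge to it. Choose $g_j\in\B$ vanishing at $\gamma_j$ and $\lambda_j$. Along a subsequence, $g_j$ converges coefficientwise and locally uniformly to some $f\in\B$, and then $f(\gamma)=f(\lambda)=0$. Lemma~\ref{lem:tail}, applied to this $f$, gives $g_j=f$ for all large $j$ in the subsequence. The zeros of $f$ are isolated, so eventually $(\gamma_j,\lambda_j)=(\gamma,\lambda)$, a contradiction.
\end{proof}

\section{Further Questions}\label{sec:questions}

Rosler conjectures that $\N$ has no isolated points, and we do not settle this. By the proof of Lemma~\ref{lem:tail}, an outlier requires a series of the form \eqref{eq:tail} with a simple zero and a zero of even order. By Section~\ref{sec:additional}, their product has absolute value less than $\frac12$. We do not know whether such a series exists.

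Proposition~\ref{prop:trap} gives countably many explicit open subsets of $\N$. It would be interesting to know which points of $\No$ they fail to cover.

\section{Additional Proofs}\label{sec:additional}

The area argument below is folklore \cite[Lemma~2.3]{SS06}, and the case $\gamma=-\lambda$ is treated as in \cite[Section~3]{Ros24}. The last estimate is a weak form of a bound from \cite{BBBP98}, which is also applied to four zeros in \cite{Sol15,Ros24}.

\begin{proof}[Proof of Lemma~\ref{lem:trivial}]
Consider first any parameter with $\delta>0$, and let $W$ be the open $\frac\delta2$-neighborhood of $\A$. Then $TW$ and $b+TW$ are disjoint subsets of $W$, and comparing areas gives $2|\det T|\le1$. So $\N$ contains the open set $\{(x,y)\in(-1,1)^2:|xy|>\frac12\}$, and it suffices to show that $|\gamma\lambda|\ge\frac12$ in both cases of the lemma.

If $\gamma=-\lambda$, the even part of $f$ vanishes at $\lambda$. Hence $1\le\lambda^2+\lambda^4+\cdots$, that is, $|\gamma\lambda|=\lambda^2\ge\frac12$.

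If both zeros are multiple, put $r=\sqrt3/2$ and let $z$ run over the zeros of $f$ in the unit disk, with multiplicity. Jensen's formula, concavity of the logarithm and Parseval's identity give
\begin{align*}
\frac{r^4}{(\gamma\lambda)^2}\le\prod_z\max\Big\{1,\frac r{|z|}\Big\}
&=\exp\int_0^{2\pi}\log|f(re^{i\theta})|\,\frac{d\theta}{2\pi}\\
&\le\Big(\int_0^{2\pi}|f(re^{i\theta})|^2\,\frac{d\theta}{2\pi}\Big)^{1/2}\le\frac1{\sqrt{1-r^2}}=2 .
\end{align*}
Therefore $(\gamma\lambda)^2\ge\frac9{32}>\frac14$.
\end{proof}

\begin{thebibliography}{BBBP98}

\bibitem[Ban02]{Ban02}
Christoph Bandt.
\newblock On the Mandelbrot set for pairs of linear maps.
\newblock {\em Nonlinearity}, 15:1127--1147, 2002.

\bibitem[BBBP98]{BBBP98}
Franck Beaucoup, Peter Borwein, David Boyd, and Christopher Pinner.
\newblock Multiple roots of $[-1,1]$ power series.
\newblock {\em Journal of the London Mathematical Society (2)}, 57:135--147, 1998.

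\bibitem[CKW17]{CKW17}
Danny Calegari, Sarah Koch, and Alden Walker.
\newblock Roots, Schottky semigroups, and a proof of Bandt's conjecture.
\newblock {\em Ergodic Theory and Dynamical Systems}, 37(8):2487--2555, 2017.

\bibitem[Esp26]{Esp26}
Bernat Espigul\'e.
\newblock Regular closedness off the real axis for root closures of bounded-height integer polynomials.
\newblock arXiv:2610.38971, 2026.

\bibitem[Hop37]{Hop37}
Heinz Hopf.
\newblock \"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege.
\newblock {\em Commentarii Mathematici Helvetici}, 9:303--319, 1936/37.

\bibitem[Kew26]{Kew26}
Jacob Kewarth.
\newblock Boundary and interior of root sets of power series.
\newblock arXiv:2610.36279, 2026.

\bibitem[Ros24]{Ros24}
Omer Rosler.
\newblock Almost regular closedness of the connectedness locus for pairs of affine maps on $\R^2$.
\newblock arXiv:2411.06953, 2024.

\bibitem[Sol15]{Sol15}
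Boris Solomyak.
\newblock Connectedness locus for pairs of affine maps and zeros of power series.
\newblock {\em Journal of Fractal Geometry}, 2(3):281--308, 2015.

\bibitem[SS06]{SS06}
Pablo Shmerkin and Boris Solomyak.
\newblock Zeros of $\{-1,0,1\}$ power series and connectedness loci for self-affine sets.
\newblock {\em Experimental Mathematics}, 15:499--511, 2006.

\end{thebibliography}
\end{document}
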